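\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Convergence of the Environment and Fluctuations of a Defect Particle in the Asymmetric Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A defect particle in the asymmetric simple exclusion process hops forward at its own rate $\alpha$ and is overtaken at rate $\beta$. On a ring, exact computations going back to Derrida and Mallick give a diagram with four phases. We prove the corresponding limit theorems on $\Z$, starting from Bernoulli configurations, for all $\alpha,\beta>0$ off the phase boundaries. For every backward rate $q\in[0,1)$ the defect has the predicted almost sure speed. In three of the phases it satisfies an invariance principle with an explicit diffusion constant, and the environment seen from it converges to an explicit measure. For $q=0$ we also settle the fourth phase. There the environment converges, and the trajectory merges in total variation with that of an ordinary second-class particle, so it has the same $t^{2/3}$ scaling limit.

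The main tool is a Markov intertwining between defects with different rates, given by one discrete-time queue on each side of the defect. It yields exact exponential identities, which replace the monotone coupling that the model lacks.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the asymmetric simple exclusion process (ASEP) with one particle that obeys different rules from the rest. The best understood example is the second-class particle, which marks the discrepancy between two coupled copies of ASEP. At a shock it has Gaussian fluctuations \cite{FF}. In equilibrium its fluctuations have order $t^{2/3}$ \cite{BS}, and for the totally asymmetric process (TASEP) their limits are known objects of the Kardar--Parisi--Zhang (KPZ) class \cite{FS,BFP,RV}. Stationary configurations as seen from it were constructed in \cite{FKS,DJLS,FFK}. For TASEP started from a Bernoulli configuration of constant density, convergence to such a configuration was proved by Martin, Sly and Zhang \cite{MSZ}.

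Derrida \cite{Der} and Mallick \cite{Mal} let the special particle have arbitrary rates, which turns it into a \emph{defect}, or impurity. The other particles now feel its presence, and the description by a monotone coupling is lost. For TASEP on a ring, the matrix product ansatz shows that there are four phases, in one of which the defect creates a macroscopic traffic jam. Derrida and Evans \cite{DE} computed the diffusion constant of the defect by the Bethe ansatz. It stays bounded in three phases, and grows with the size of the ring in the fourth. The stationary computations were extended to partial asymmetry by Jafarpour \cite{Jaf} and Sasamoto \cite{Sas}. All of these works first send time to infinity on a finite ring. This leaves the question of whether they describe the dynamics on $\Z$, where the defect has to build its own surroundings.

The closest result on $\Z$ is due to Cantini and Zahra \cite{CZ}. For TASEP, they used Weber's theorem on interchanging queues \cite{Web} to show that the defect moves like a hole-particle pair in a system with one special particle and one special hole. From this they recovered Mallick's speed, and found the law of the speed in certain rarefaction fans. Their identity concerns the trajectory alone, and it needs total asymmetry. As far as we know, neither the fluctuations of the defect on $\Z$ nor the convergence of its environment has been established, and under partial asymmetry even the speed has been open.

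In this paper we determine the fluctuations and the limiting environment in all four phases for TASEP. Under partial asymmetry we determine the speed in all four phases, and the fluctuations and the limiting environment in three. The proofs rest on a relation between defects with different rates, which holds for every asymmetry and keeps track of the configuration as well as the trajectory.

\subsection{Model definition and main results}

Fix $q\in[0,1)$ and $\alpha,\beta>0$. Each site of $\Z$ holds a particle $\bullet$, a hole $\circ$, or the unique defect $*$. Neighboring sites exchange their contents at the following rates:
\[
\bullet\,\circ\xrightarrow{\ 1\ }\circ\,\bullet,\qquad
\circ\,\bullet\xrightarrow{\ q\ }\bullet\,\circ,\qquad
*\,\circ\xrightarrow{\ \alpha\ }\circ\,*,\qquad
\bullet\,*\xrightarrow{\ \beta\ }*\,\bullet .
\]
For $q=0$ and $\alpha=\beta=1$ the defect is the second-class particle. Let $A_t$ and $B_t$ count its jumps to the right and to the left up to time $t$. It starts at the origin, so its position is $X_t=A_t-B_t$. Initially the other sites are independent, and hold a particle with probability $\rho_-\in(0,1)$ on the left of the origin and $\rho_+\in(0,1)$ on the right. Put
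\[
\gamma=1-q,\qquad x=\alpha/\gamma,\qquad y=\beta/\gamma,\qquad a=\min\{x,1-\rho_+\},\qquad b=\min\{y,\rho_-\}.
\]
In all four theorems below we assume that
\begin{equation}\label{eq:assume}
x\ne1-\rho_+,\qquad y\neq\rho_-,\qquad a+b\le1 .
\end{equation}
The first two conditions exclude the phase boundaries. The third holds automatically if $\rho_-\le\rho_+$, and in particular for a constant density. It also holds if $\alpha+\beta\le\gamma$.

\begin{theorem}\label{thm:speed}
Almost surely $X_t/t\to V:=\gamma(a-b)$ as $t\to\infty$.
\end{theorem}

To describe the environment, let $\Omega=\{0,1\}^{\N}$, where $\N=\{1,2,\dots\}$. The configuration seen from the defect is recorded by $\omega_t=(u,v)\in\Omega^2$. Here $u_k=1$ if there is a \emph{particle} at $X_t-k$, and $v_k=1$ if there is a \emph{hole} at $X_t+k$. With this convention the ones on both sides drift towards the defect, and the two sides play symmetric roles. Let $\pi_s$ be the i.i.d.\ Bernoulli$(s)$ law on $\Omega$. The initial law is then $\pi_{\rho_-}\otimes\pi_{1-\rho_+}$.

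The limit is built from a queue. For $\sigma\in(0,1)$, $x>\sigma$ and $n\ge0$, set (with $0^0=1$)
\begin{equation}\label{eq:ce}
c_n=1-\sigma-(\sigma/x-\sigma)q^n,\qquad e_n=\sigma(1-q^n).
\end{equation}
The queue starts empty and reads a sequence in $\Omega$, writing one output symbol for each input symbol. Suppose that its current length is $n$.
\begin{itemize}
\item On input $1$, with probability $c_n$ it outputs $0$ and its length becomes $n+1$. Otherwise it outputs $1$ and keeps its length.
\item On input $0$, with probability $e_n$ it outputs $1$ and its length becomes $n-1$. Otherwise it outputs $0$ and keeps its length.
\end{itemize}
Note that $c_n$ lies between $1-\sigma/x$ and $1-\sigma$, so $c_n\in(0,1)$. Let $\Lambda_{\sigma,x}$ be the Markov kernel on $\Omega$ that takes the input to the output. For every $x>0$ let $\Lambda_{x,x}$ be the identity. Define
\[
\Psi=\pi_{1-a}\Lambda_{b,y}\otimes\pi_{1-b}\Lambda_{a,x}.
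\]

\begin{theorem}\label{thm:env}
If $a+b<1$, or if $q=0$, then the law of $\omega_t$ converges weakly to $\Psi$ as $t\to\infty$.
\end{theorem}

For example, suppose $x<1-\rho_+$ and $y<\rho_-$, with $x+y<1$. Then the limit is a product measure, with particle density $1-x$ behind the defect and the lower density $y$ ahead of it. So the defect sustains a sharp downward jump in the density, which without it would spread into a rarefaction fan.

\begin{theorem}\label{thm:clt}
If $a+b<1$, then as $n\to\infty$ the processes $\big(n^{-1/2}(X_{nt}-Vnt)\big)_{t\ge0}$ converge in law, locally uniformly, to a Brownian motion with variance
\[
D=\gamma\,\frac{a(1-a)+b(1-b)}{1-a-b}
\]
per unit time.
\end{theorem}

\begin{theorem}\label{thm:kpz}
Let $q=0$ and $a+b=1$. Let $X^{\rm sc}$ be the trajectory of a second-class particle in TASEP started from the Bernoulli$(b)$ configuration. Then the total variation distance between the laws of $(X_{t'})_{t'\ge t}$ and $(X^{\rm sc}_{t'})_{t'\ge t}$ tends to $0$ as $t\to\infty$.
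\end{theorem}

Theorem \ref{thm:kpz} transfers the scaling limits of the second-class particle to the defect. Let $\chi=b(1-b)$, and let $g_{\rm sc}(w)$ be the second moment of the Baik--Rains distribution $F_w$. By \cite{BFP}, and the tightness given by \cite{BS}, the variable
\[
\frac{X_t-(1-2b)t}{2\chi^{1/3}t^{2/3}}
\]
converges in law to the distribution with density $g_{\rm sc}''/4$. For $b=1/2$, \cite{RV} gives more: the process $t\mapsto\frac12n^{-2/3}X_{2nt}$ converges in law, uniformly on compact subsets of $(0,\infty)$, to the semi-infinite geodesic of the directed landscape from the origin in direction $0$. Neither limit depends on $\alpha$ or $\beta$.

For a constant density $\rho_-=\rho_+=\rho$, our results read as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
phase & speed & fluctuations\\\hline
$x<1-\rho,\ y<\rho$ & $\alpha-\beta$ & $D=\gamma\,[x(1-x)+y(1-y)]/(1-x-y)$\\
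$x<1-\rho,\ y>\rho$ & $\alpha-\gamma\rho$ & $D=\gamma\,[x(1-x)+\rho(1-\rho)]/(1-\rho-x)$\\
$x>1-\rho,\ y<\rho$ & $\gamma(1-\rho)-\beta$ & $D=\gamma\,[y(1-y)+\rho(1-\rho)]/(\rho-y)$\\
$x>1-\rho,\ y>\rho$ & $\gamma(1-2\rho)$ & order $t^{2/3}$, for $q=0$
\end{tabular}
\end{center}
The speeds are those found on the ring in \cite{Mal} for $q=0$, and in \cite{Sas} for $q>0$ and $\alpha,\beta<\gamma$. Under $\Psi$, the site behind the defect holds a particle with probability $(1-a)b/y$, which also agrees with \cite{Sas}. For $q=0$ the constant $D$ in the first row is that of \cite{DE}. In the next two rows it differs from that of \cite{DE} by the term containing $\rho(1-\rho)$. One expects such a term from the random initial density, which has no counterpart on a ring with a fixed number of particles.

\subsection{A roadmap of the proofs}

In Section \ref{sec:inter} we show that passing each side of the configuration through a queue changes the rates of the defect and preserves the law of its trajectory. We then find product eigenmeasures for the dynamics weighted by $z^{A_t}w^{B_t}$. In Section \ref{sec:ac} we prove that the output of an overloaded queue is equivalent to a Bernoulli measure which does not depend on the input density. Together these facts give a two-parameter family of exact exponential identities, whose initial laws are all equivalent to one another.

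Section \ref{sec:erg} shows that $\Psi$ is ergodic and that weak limit points of the dynamics are stationary. In Section \ref{sec:bm} we treat $a+b<1$. There the identities cover a full neighborhood of the unweighted dynamics, and we read off the invariance principle. In Section \ref{sec:crit} we treat $a+b=1$, where they degenerate but still determine the speed. Total asymmetry is used only in Section \ref{ssec:tasep}, where we compare with the second-class particle and apply the convergence theorem of \cite{MSZ}.

Several ingredients have precedents. The kernel $\Lambda_{\sigma,x}$ is one row of the stochastic higher spin vertex model \cite{CP}, and for $x=1$ it is a $q$-deformed queue of the type in \cite{Mar}. Our local relation is an infinitesimal Yang--Baxter equation, which we verify directly. Related intertwinings appear in \cite{PS} for permutations of particle speeds, and in \cite{FGLV} for boundary-driven systems. The exponential identities play the role that the identity of Rains \cite{Rai} plays for last-passage percolation in \cite{EJS}.

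\subsection{Further questions}

For $q>0$ and $a+b=1$ we obtain only the speed. We expect the environment to converge to $\Psi$ and the fluctuations to have order $t^{2/3}$, but we do not prove this. In that case no choice of $\alpha,\beta$ makes the defect a second-class particle, so the comparison of Section \ref{ssec:tasep} is unavailable.

We also leave open the phase boundaries, where the relevant queue is critical, and the case $a+b>1$, where the speed should be random. Proposition \ref{prop:inter} remains valid in both.

\medskip
\noindent\textbf{Notations.}
A function is \emph{local} if it depends on finitely many coordinates. Kernels act on functions to their right and on measures to their left. The \emph{$(x,y)$-system} is the process $(\omega_t,A_t,B_t)$ with $\alpha=\gamma x$ and $\beta=\gamma y$, and its \emph{trajectory} is $(A_t,B_t)_{t\ge0}$. We write $P_t$ for the semigroup of $\omega_t$, and $\E_\mu$ for expectation when $\omega_0$ has law $\mu$. Two measures are \emph{equivalent} if they have the same null sets. The letters $c,C$ denote positive constants that may change from line to line.

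\section{An intertwining between defects}\label{sec:inter}

We begin by writing the generator in terms of the two half-lines. For a local function $f$ on $\Omega$, define
\begin{gather*}
Hf(v)=\sum_{k\ge1}\big[(1-v_k)v_{k+1}+qv_k(1-v_{k+1})\big]\big(f(v^{k,k+1})-f(v)\big),\\
Nf(v)=v_1f(v),\qquad Rf(v)=v_1f(v_2,v_3,\dots),\qquad If(v)=f(0,v_1,v_2,\dots),
\end{gather*}
where $v^{k,k+1}$ is $v$ with coordinates $k$ and $k+1$ exchanged. A jump of the defect removes a one from the front of one sequence and inserts a zero at the front of the other. So for $z,w>0$, the semigroup
\[
T_t^{z,w}f(\omega)=\E_\omega\big[z^{A_t}w^{B_t}f(\omega_t)\big]
\]
on $C(\Omega^2)$ has generator
\begin{equation}\label{eq:gen}
\cL^{x,y}_{z,w}=(H-\gamma yN)\otimes\Id+\Id\otimes(H-\gamma xN)+z\gamma x\,I\otimes R+w\gamma y\,R\otimes I .
\end{equation}
This is a bounded perturbation of the generator of two independent exclusion processes. Hence the local functions form a core for it, by \cite[Theorem I.3.9]{Lig}.

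\subsection{Changing the rates}

\begin{prop}\label{prop:inter}
Suppose that either $x'=x$, or $x<1$ and $x'>x$, and suppose the same for $y,y'$. Let $\Lambda=\Lambda_{y,y'}\otimes\Lambda_{x,x'}$. Then for all $z,w>0$ the weighted semigroups $T$ of the $(x,y)$-system and $T'$ of the $(x',y')$-system satisfy
\[
T_t^{z,w}\Lambda=\Lambda\,T_t'^{\,z,w}.
\]
Consequently, the $(x,y)$-system started from any law $\mu$ and the $(x',y')$-system started from $\mu\Lambda$ have the same trajectory law, and $\mu P_t\Lambda=\mu\Lambda P_t'$.
\end{prop}

This reduces to a statement about one half-line.

\begin{lemma}\label{lem:half}
Let $\sigma\in(0,1)$, $x>\sigma$ and $\Lambda=\Lambda_{\sigma,x}$. On local functions,
\[
I\Lambda=\Lambda I,\qquad \sigma R\Lambda=x\Lambda R,\qquad (H-\gamma\sigma N)\Lambda=\Lambda(H-\gamma xN).
\]
\end{lemma}

\begin{proof}
An empty queue that reads $0$ outputs $0$ and stays empty. This gives the first identity. It can output $1$ only after reading $1$, in which case it does so with probability $\sigma/x$ and stays empty. This gives the second.

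For the third, let $L_{ij}$ be the matrix, indexed by queue lengths, of the probabilities of producing output $j$ from input $i$. Its only possibly nonzero entry in row $n$ lies in column $n+i-j$. Define $\hat L_{ij}$ with the same support. The entries in row $n$ are as follows.
\[
\begin{array}{c|cccc}
ij&11&10&01&00\\\hline
L_{ij}&1-c_n&c_n&e_n&1-e_n\\
\hat L_{ij}&-\gamma\sigma c_n&\gamma\sigma c_n&-\gamma(1-\sigma)e_n&\gamma(1-\sigma)e_n
\end{array}
\]
Let $h$ be the generator on $\{0,1\}^2$ that takes $01$ to $10$ at rate $1$, and $10$ to $01$ at rate $q$. We claim that
\begin{equation}\label{eq:local}
\sum_{k,l}h(ij,kl)L_{ki'}L_{lj'}-\sum_{k,l}L_{ik}L_{jl}\,h(kl,i'j')=\hat L_{ii'}L_{jj'}-L_{ii'}\hat L_{jj'} .
\end{equation}
Fix the row $n$, and within this proof write $c=c_n$, $c_\pm=c_{n\pm1}$, $e=e_n$ and $e_\pm=e_{n\pm1}$. Terms with index $n-1$ always carry the factor $e$, which vanishes for $n=0$. The entry of $L_{ii'}L_{jj'}$ in row $n$ is
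\[
\begin{array}{c|cccc}
ij\,\backslash\,i'j'&11&10&01&00\\\hline
11&(1-c)^2&(1-c)c&c(1-c_+)&cc_+\\
10&(1-c)e&(1-c)(1-e)&ce_+&c(1-e_+)\\
01&e(1-c_-)&ec_-&(1-e)(1-c)&(1-e)c\\
00&ee_-&e(1-e_-)&(1-e)e&(1-e)^2
\end{array}
\]
By \eqref{eq:ce} we have $c_{n+1}=qc_n+\gamma(1-\sigma)$ and $e_{n+1}=qe_n+\gamma\sigma$. Using these two recursions, each side of \eqref{eq:local} equals $\gamma$ times the entry below, where $\kappa=\sigma c+(1-\sigma)e-ce$.
\[
\begin{array}{c|cccc}
ij\,\backslash\,i'j'&11&10&01&00\\\hline
11&0&-\sigma c&\sigma c&0\\
10&e(1-\sigma-c)&-\kappa&ce_+&c(\sigma-e_+)\\
01&e(c_--1+\sigma)&-ec_-&\kappa&c(e-\sigma)\\
00&0&-(1-\sigma)e&(1-\sigma)e&0
\end{array}
\]
This proves \eqref{eq:local}.

On the first $m$ coordinates, $\Lambda(v,v')$ is the sum of the entries in row $0$ of $L_{v_1v_1'}\cdots L_{v_mv_m'}$. Let $f$ depend on the first $m-1$ coordinates, and sum \eqref{eq:local} over the first $m-1$ bonds. The sum telescopes. It expresses $(H\Lambda-\Lambda H)f$ as the term with $\hat L$ in the first position, minus the term with $\hat L$ in position $m$. The latter vanishes on summing over $v'_m$, because $\hat L_{i0}+\hat L_{i1}$ has zero row sums. For the former, $e_0=0$ and $c_0=1-\sigma/x$ show that row $0$ of $\hat L_{ij}$ is $\gamma(\sigma i-xj)$ times row $0$ of $L_{ij}$. Therefore $H\Lambda-\Lambda H=\gamma(\sigma N\Lambda-x\Lambda N)$.
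\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inter}]
Apply Lemma \ref{lem:half} to each term of \eqref{eq:gen}. This gives $\cL^{x,y}_{z,w}\Lambda=\Lambda\cL^{x',y'}_{z,w}$ on local functions. The operator $\Lambda$ is bounded and preserves local functions, which form a core, so the semigroups are intertwined as well. The joint generating function of the increments of $(A,B)$ over consecutive time intervals is obtained by applying a product of such semigroups to the constant function $\one$. Since $\Lambda\one=\one$, the two trajectory laws agree. The last claim is the case $z=w=1$.
\end{proof}

The intertwining can be undone at the level of local statistics.

\begin{lemma}\label{lem:inv}
Let $\Lambda$ be as in Proposition \ref{prop:inter}. If $\mu_t\Lambda\to\mu\Lambda$ weakly, then $\mu_t\to\mu$ weakly.
\end{lemma}

\begin{proof}
The first $m$ outputs of a queue depend only on the first $m$ inputs, through a $2^m\times2^m$ matrix. Each partial sum of the output is at most the corresponding partial sum of the input, so this matrix is triangular in a suitable order. For $\Lambda_{\sigma,x}$ its diagonal entries are powers of $\sigma/x$. Hence it is invertible.
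\end{proof}

\subsection{Exact exponential identities}

Let $a,b\in(0,1)$, $x\ge a$ and $y\ge b$. For $r,s\in(0,1)$ define
\begin{equation}\label{eq:zw}
\begin{gathered}
\nu_{r,s}=\pi_r\Lambda_{b,y}\otimes\pi_s\Lambda_{a,x},\\
z=\frac{(1-b)(1-r)}{as},\qquad w=\frac{(1-a)(1-s)}{br},\qquad \theta=\gamma(2-a-b-r-s).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:eigen}
In the $(x,y)$-system, for every bounded measurable $f$,
\[
\E_{\nu_{r,s}}\big[z^{A_t}w^{B_t}f(\omega_t)\big]=e^{\theta t}\nu_{r,s}(f).
\]
In particular $\Psi=\nu_{1-a,1-b}$ is stationary.
\end{prop}

\begin{proof}
It is enough to treat local $f$. By Proposition \ref{prop:inter} we may also assume $(x,y)=(a,b)$, so that $\nu_{r,s}=\pi_r\otimes\pi_s$. For a local function $g$ on $\Omega$,
\[
\pi_s(Hg)=\gamma\,\pi_s\big((v_1-s)g\big),\qquad \pi_s(Rg)=s\,\pi_s(g),\qquad \pi_s(Ig)=\frac{\pi_s\big((1-v_1)g\big)}{1-s}.
\]
For the first formula, bond $k$ contributes $\gamma\,\pi_s((v_k-v_{k+1})g)$, and these terms telescope. So $\nu_{r,s}(\cL^{a,b}_{z,w}f)$ is the integral of $\gamma f$ against
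\[
(1-b)u_1-r+(1-a)v_1-s+\frac{zas}{1-r}(1-u_1)+\frac{wbr}{1-s}(1-v_1).
\]
By \eqref{eq:zw} this is the constant $2-a-b-r-s$. The identity follows, since local functions form a core. For $(r,s)=(1-a,1-b)$ we have $z=w=1$ and $\theta=0$.
\end{proof}

\section{Overloaded queues}\label{sec:ac}

A long queue outputs ones with probability close to $\sigma$, whatever it reads. If the input density exceeds $\sigma$, the queue grows and the input is soon forgotten. We need a quantitative form of this.

\begin{lemma}\label{lem:ac}
Let $\sigma\in(0,1)$ and $x>\sigma$, and let $J\subset(\sigma,1)$ be a compact interval. For $s\in J$ the measure $\pi_s\Lambda_{\sigma,x}$ is equivalent to $\pi_\sigma$. Its density $\varphi_s$ is continuous in $s$ as an element of $L^1(\pi_\sigma)$, and for some $\delta>0$,
\[
\sup_{s\in J}\pi_\sigma\big(\varphi_s^{1+\delta}+\varphi_s^{-\delta}\big)<\infty .
\]
\end{lemma}

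\begin{proof}
All constants in this proof are uniform in $s\in J$. Let $\xi_k$ and $\eta_k$ be the inputs and outputs, and let $n_k=\sum_{j\le k}(\xi_j-\eta_j)$ be the queue length. Let $p_n(i,j)$ be the probability of output $j$ on input $i$ at length $n$. Then
\begin{equation}\label{eq:close}
|p_n(i,1)-\sigma|\le q^n .
\end{equation}
The chain $(n_k)$ steps up with probability $sc_n\ge c$ and down with probability $(1-s)e_n$. Its drift tends to $s-\sigma\ge c$ as $n\to\infty$. By comparison with a biased random walk, the expected number of visits to any state, from any starting state, is at most $C$. By the same comparison, for the chain started at $0$, the expected number of visits to a fixed state after time $m$ tends to $0$ uniformly in $s$. Hence $Z=\sum_{k\ge0}q^{n_k}$ has expectation at most $C$ from every starting state, and
\[
\epsilon_m:=\sup_{s\in J}\E\sum_{k\ge m}q^{n_k}\to0\qquad\text{as }m\to\infty.
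\]
The Markov property gives $\E Z^j\le j!\,C^j$, so $\E e^{cZ}\le2$.

\smallskip
\noindent\textbf{Upper bound.}
With respect to independent sequences of laws $\pi_s$ and $\pi_\sigma$, the first $m$ steps of $(\xi,\eta)$ have density
\[
W_m=\prod_{k=1}^m\frac{p_{n_{k-1}}(\xi_k,\eta_k)}{\sigma^{\eta_k}(1-\sigma)^{1-\eta_k}},
\]
understood to be $0$ if some $n_k<0$. The density $\varphi_s^{(m)}$ of the first $m$ outputs is the integral of $W_m$ over $\xi\sim\pi_s$. By \eqref{eq:close}, $W_m\le e^{CZ}$ along the queue. So for small $\delta$, Jensen's inequality gives
\[
\pi_\sigma\big((\varphi_s^{(m)})^{1+\delta}\big)\le\E W_m^\delta\le2,
\]
where $\E$ is expectation for the queue. Thus the martingale $\varphi_s^{(m)}$ converges almost surely and in $L^{1+\delta}$, and its limit is the density $\varphi_s$.

\smallskip
\noindent\textbf{Lower bound.}
Fix $\epsilon>0$ with $\sigma+3\epsilon<\min J$. Given $\eta$, let $\ell\ge1$ be the least integer such that $\sum_{j\le k}\eta_j\le(\sigma+\epsilon)k$ for all $k\ge\ell$. Under $\pi_\sigma$ it has an exponential tail. Consider the inputs with $\xi_1=\dots=\xi_\ell=1$ and $\sum_{j\le k}\xi_j\ge(\sigma+2\epsilon)k$ for all $k$. They have $\pi_s$-probability at least $cs^\ell$.

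For such inputs, $n_k\ge0$ for all $k$, and $n_k\ge\epsilon k$ for $k\ge\ell$. Every factor of $W_m$ is then at least $c$, since at each step either the input is $1$ or the queue is nonempty. For $k>\ell$, the $k$-th factor is also at least $1-Cq^{\epsilon(k-1)}$. So $W_m\ge c^{\ell+1}$ for all $m$, and hence $\varphi_s\ge c^{\ell+1}$ with a smaller $c$. This proves equivalence, and the bound on $\varphi_s^{-\delta}$ for small $\delta$.

\smallskip
\noindent\textbf{Continuity.}
By \eqref{eq:close}, replacing the outputs after step $m$ by independent Bernoulli$(\sigma)$ variables changes their law by at most $\epsilon_m$ in total variation. The law of the first $m$ outputs is polynomial in $s$. Continuity in $L^1$ follows.
\end{proof}

We use this lemma to simplify the problem. If $x>1-\rho_+$, then $x>a$, and the initial law on the right is $\pi_a$. If $x<1-\rho_+$, then $x=a$, and we apply $\Lambda_{a,1}$ to the right side. This replaces $x$ by $1>a$. It replaces the initial law by $\pi_{1-\rho_+}\Lambda_{a,1}$, which is equivalent to $\pi_a$ by Lemma \ref{lem:ac}. It also takes the right factor $\pi_{1-b}$ of $\Psi$ to $\pi_{1-b}\Lambda_{a,1}$, which is the right factor of $\Psi$ for the new value of $x$. We treat the left side in the same way.

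By Proposition \ref{prop:inter} and Lemma \ref{lem:inv}, it therefore suffices to prove Theorems \ref{thm:speed}--\ref{thm:kpz} in the following setting, \emph{which we assume from now on}:
\begin{equation}\label{eq:reduced}
\begin{gathered}
a,b\in(0,1),\qquad a+b\le1,\qquad x>a,\qquad y>b,\\
\text{the initial law $\mu$ is equivalent to }\pi:=\pi_b\otimes\pi_a .
\end{gathered}
\end{equation}
By Lemma \ref{lem:ac}, $\nu_{r,s}$ is equivalent to $\pi$ whenever $r>b$ and $s>a$. If $a+b<1$, this includes $\Psi$.

\section{Ergodicity and weak limit points}\label{sec:erg}

The goal of this section is the following principle, which lets us change the initial law.

\begin{prop}\label{prop:change}
The stationary measure $\Psi$ is ergodic. If $\nu P_t\to\Psi$ weakly, and $\nu'$ is a probability measure with $\nu'\ll\nu$, then $\nu'P_t\to\Psi$ weakly.
\end{prop}

We construct $\omega_t$ from independent Poisson clocks. On each half-line, the bond $(k,k+1)$ carries two clocks of rates $1$ and $q$, which we say have \emph{level} $k$. The jumps of the defect are driven by two clocks of rates $\alpha$ and $\beta$, which have level $0$.

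Fix $t>0$ and $m\ge1$, and explore backwards in time. Set $M(0)=m$, and increase $M$ by one at $\tau\in[0,t]$ if a clock of level $0$ or $M(\tau-)$ rings at time $t-\tau$. Then $M-m$ is a Poisson process of rate $\Gamma=\alpha+\beta+2+2q$. The trajectory on $[0,t]$, and the first $m$ coordinates of each side of $\omega_t$, are determined by the following data:
\begin{itemize}
\item the first $M(t)$ coordinates of each side of $\omega_0$;
\item the rings at times $t-\tau$ of the clocks with level at most $M(\tau)$.
\end{itemize}

\subsection{Limit points are stationary}

For finite range systems on $\Z$, the next lemma is due to Mountford \cite{Mou}; see also \cite{RaV}. The jumps of the defect shift the whole configuration, so we include the adaptation.

\begin{lemma}\label{lem:limit}
For every initial law $\nu$, each weak limit point of $\nu P_t$ as $t\to\infty$ is stationary.
\end{lemma}

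\begin{proof}
The semigroup is Feller, so it suffices to show that $\|P_{t+h}f-P_tf\|_\infty\to0$ for each $h>0$ and each local $f$ with $|f|\le1$. Let $f$ depend on the first $m$ coordinates of each side, and fix $K>m$. Put
\[
g(\tau)=\frac{h}{(K+\tau)\log(1+t/K)},\qquad0\le\tau\le t .
\]
Then $\int_0^tg=h$, and $g\le1$ for large $t$. Multiply the rates of all clocks at time $t-\tau$ by $1+g(\tau)$. This is a time change, so the resulting state at time $t$ has the law of $\omega_{t+h}$.

For both the original and the accelerated clocks, the event
\[
E=\{M(\tau)\le K+3\Gamma\tau\text{ for all }\tau\le t\}
\]
has probability at least $1-\epsilon_K$. Here $\epsilon_K$ does not depend on $t$, and tends to $0$ as $K\to\infty$. The variable $f(\omega_t)\one_E$ is a function of $\omega_0$ and of the rings at times $t-\tau$ with level at most $K+3\Gamma\tau$. The relative entropy between the accelerated and original laws of these rings is at most
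\[
C\int_0^t(K+\tau)g(\tau)^2\,d\tau=\frac{Ch^2}{\log(1+t/K)} .
\]
By Pinsker's inequality, $\limsup_{t\to\infty}\|P_{t+h}f-P_tf\|_\infty\le2\epsilon_K$. Now let $K\to\infty$.
\end{proof}

\subsection{Ergodicity}

As in \cite[Section 2.1]{MSZ}, we reduce ergodicity to a coupling of configurations up to a finite rearrangement. Write $\omega\sim\omega'$ if there is an $m$ such that, on each half-line, $\omega$ and $\omega'$ agree after coordinate $m$ and have equally many ones among the first $m$ coordinates.

\begin{proof}[Proof of Proposition \ref{prop:change}]
Let $S$ be an invariant set, so that $P_1\one_S=\one_S$ on a set $\Omega_0$ of full $\Psi$-measure. Take $\omega\sim\omega'$ in $\Omega_0$, and run both with the same clocks for one unit of time. With positive probability, no clock of level $0$ or $m$ rings, and the clocks of levels $1,\dots,m-1$ sort the first $m$ coordinates on each side. The two processes then agree at time $1$. Since $P_1\one_S$ equals $0$ or $1$ at both starting points, we get $\one_S(\omega)=\one_S(\omega')$.

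If $a+b<1$, then $\Psi$ is equivalent to $\pi$, and $S$ is trivial by the Hewitt--Savage law.

If $a+b=1$, then $\Psi$ is generated by two independent queues. We show that the conditional probability of $S$, given their first $k$ steps, is constant. L\'evy's zero-one law then shows that $S$ is trivial. It suffices to couple two copies of one queue, with arbitrary histories up to step $k$, so that their outputs eventually agree and have equal partial sums.

Consider the right queue, for which the input density and $\sigma$ both equal $a$. Its length steps up with probability $ac_n$ and down with probability $(1-a)e_n$. The ratio of these tends to $1$ geometrically, so the length is recurrent. The probabilities of stepping up and of staying put are bounded below.

First run the two copies independently. By recurrence their lengths are within distance $1$ infinitely often, so they become equal at some time. From then on let the two copies make the same steps, except when both queues are empty. There the (input, output) pairs $(1,1)$ and $(0,0)$ both keep the queue empty. Let $p>0$ be the smaller of their probabilities. With probability $p$ for each of the two orders, let one copy use $(1,1)$ and the other $(0,0)$. The difference of the output sums then performs a lazy simple symmetric random walk, indexed by the infinitely many visits to the empty state. Once it hits zero, let the copies make identical steps. The left queue is treated in the same way. This proves ergodicity.

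For the second claim, suppose first that $\nu'\le C\nu$. Any limit point of $\nu'P_t$ is at most $C\Psi$, and is stationary by Lemma \ref{lem:limit}. By ergodicity it equals $\Psi$. A general $\nu'\ll\nu$ is a limit in total variation of such measures.
\end{proof}

\section{The Brownian phases}\label{sec:bm}

Throughout this section $a+b<1$. Then $\mu\ll\Psi$, so Theorem \ref{thm:env} follows from Proposition \ref{prop:change} with $\nu=\Psi$. It remains to study $Y_t=X_t-Vt$.

To weight the dynamics by $X_t$ alone we need $zw=1$ in \eqref{eq:zw}. For $\tau$ near $0$ take
\[
r=\frac{1-a}{1-a+ae^\tau},\qquad s=\frac{(1-b)e^\tau}{b+(1-b)e^\tau},\qquad \lambda=\log\frac{b+(1-b)e^\tau}{1-a+ae^\tau}.
\]
Then $z=1/w=e^\lambda$. Differentiating in $\tau$ gives $r'=-r(1-r)$, $s'=s(1-s)$ and $\lambda'=r+s-1$. At $\tau=0$ we have $\lambda=0$ and $\lambda'=1-a-b>0$. So we can use $\lambda$ as the parameter, and write $\nu_\lambda=\nu_{r,s}$, with $\nu_0=\Psi$. We get
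\[
\frac{d\theta}{d\lambda}=\gamma(s-r),\qquad \frac{d^2\theta}{d\lambda^2}=\gamma\,\frac{r(1-r)+s(1-s)}{r+s-1}.
\]
At $\lambda=0$ these equal $V$ and $D$. Thus Proposition \ref{prop:eigen} becomes
\begin{equation}\label{eq:tilt}
\E_{\nu_\lambda}\big[e^{\lambda Y_t}f(\omega_t)\big]=e^{\psi(\lambda)t}\nu_\lambda(f),\qquad\text{where }\psi(\lambda)=\tfrac12D\lambda^2+O(|\lambda|^3).
\end{equation}
The initial law here changes with $\lambda$. The next lemma shows that this costs only a constant factor.

\begin{lemma}\label{lem:mgf}
There are $\lambda_0,C>0$ such that $\E_{\nu_{\tilde\lambda}}e^{\lambda Y_t}\le Ce^{C\lambda^2t}$ for all $|\lambda|,|\tilde\lambda|\le\lambda_0$ and $t\ge0$. Moreover, $\nu_\lambda\to\Psi$ in total variation as $\lambda\to0$.
\end{lemma}

\begin{proof}
For small $\lambda$, the densities $r$ and $s$ stay in compact subintervals of $(b,1)$ and $(a,1)$. So the conclusions of Lemma \ref{lem:ac} hold for $\phi_\lambda=d\nu_\lambda/d\pi$. This gives the second claim.

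Let $p=(1+\delta)/\delta$. For a nonnegative function $F$ of the path and any small $\lambda'$, H\"older's inequality gives
\[
\E_{\nu_{\tilde\lambda}}F\le\pi(\phi_{\tilde\lambda}^{1+\delta})^{\frac1{1+\delta}}(\E_\pi F^p)^{\frac1p},\qquad
\E_\pi F^p\le\pi(\phi_{\lambda'}^{-\delta})^{\frac1{1+\delta}}\big(\E_{\nu_{\lambda'}}F^{p^2}\big)^{\frac1p}.
\]
Take $F=e^{\lambda Y_t}$ and $\lambda'=p^2\lambda$, and apply \eqref{eq:tilt} with $f=\one$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed} for $a+b<1$]
By Lemma \ref{lem:mgf}, for each $\epsilon>0$ the probability under $\Psi$ that $|Y_n|>\epsilon n$ decays exponentially in $n$. So $Y_n/n\to0$ almost surely along the integers, under $\Psi$ and hence under $\mu$. The jumps of the defect are a subset of a Poisson process, which extends this to real times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $W^n(t)=n^{-1/2}Y_{nt}$. We first start from $\Psi$, so that $Y$ has stationary increments. Lemma \ref{lem:mgf} with $\lambda=\pm\lambda_0t^{-1/2}$ gives $\E_\Psi Y_t^4\le Ct^2$ for $t\ge1$. Kolmogorov's criterion then applies to the linear interpolation of $Y$ between integer times. On $[0,Cn]$ this interpolation differs from $Y$ by $O(\log n)$ in probability. So $W^n$ is tight, and its limit points are continuous. Let $W$ be one of them.

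Fix $t>0$, $\kappa\in\R$ and a bounded continuous functional $F$ of paths, and let $\lambda=\kappa/\sqrt n$. By \eqref{eq:tilt} and the Markov property at time $nt$,
\[
\E_{\nu_\lambda}\Big[e^{\kappa W^n(t)}F\big(W^n(t+\cdot)-W^n(t)\big)\Big]=e^{\psi(\lambda)nt}\,\E_{\nu_\lambda}F(W^n).
\]
By Lemma \ref{lem:mgf}, $e^{\kappa W^n(t)}$ is bounded in $L^2$ under both $\nu_\lambda$ and $\Psi$, and these two laws are asymptotically equal in total variation. So we may replace $\nu_\lambda$ by $\Psi$ with an error $o(1)$, and pass to the limit:
\[
\E\Big[e^{\kappa W(t)}F\big(W(t+\cdot)-W(t)\big)\Big]=e^{D\kappa^2t/2}\,\E F(W).
\]
Thus $W(t)$ is centered Gaussian with variance $Dt$. It is independent of $W(t+\cdot)-W(t)$, which has the law of $W$. Hence $W$ is the claimed Brownian motion.

We pass to $\mu\ll\Psi$ by Eagleson's argument \cite{Eag}. Let $F$ be bounded and Lipschitz for a metric of locally uniform convergence. Shifting $Y$ by a fixed time $h$ changes $W^n$ by $o(1)$ in probability, so $\E_\mu F(W^n)-\E_{\mu P_h}F(W^n)\to0$. We may therefore replace $\mu$ by $K^{-1}\int_0^K\mu P_h\,dh$ for any fixed $K$. As $K\to\infty$ this measure converges to $\Psi$ in total variation, by Proposition \ref{prop:change} and the mean ergodic theorem. The conclusion follows.
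\end{proof}

\section{The remaining phase}\label{sec:crit}

Throughout this section $a+b=1$. Let $\Q_{r,s}$ be the trajectory law of the $(a,b)$-system started from $\pi_r\otimes\pi_s$. By Proposition \ref{prop:inter}, it is also the trajectory law of the $(x,y)$-system started from $\nu_{r,s}$. By Lemma \ref{lem:ac} we obtain the following.
\begin{equation}\label{eq:equiv}
\text{The trajectory law under $\mu$ is equivalent to $\Q_{r,s}$, for all $r>b$ and $s>a$.}
\end{equation}
For all $r,s\in(0,1)$, Proposition \ref{prop:eigen} now reads
\begin{equation}\label{eq:crit}
\E_{\Q_{r,s}}\Big[\Big(\frac{1-r}{s}\Big)^{A_t}\Big(\frac{1-s}{r}\Big)^{B_t}\Big]=e^{\gamma(1-r-s)t}.
\end{equation}

\subsection{The speed}

Each of the identities \eqref{eq:crit} with $r>b$ and $s>a$ gives a linear constraint on the asymptotic jump rates. These constraints need one further inequality to determine the rates, which we prove first.

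\begin{lemma}\label{lem:flux}
Under $\mu$, almost surely $\limsup_{n\to\infty}n^{-1}(A_n/a+B_n/b)\le\gamma$.
\end{lemma}

\begin{proof}
Fix $\delta>0$, and let $E_n=\{A_n/a+B_n/b\ge(\gamma+\delta)n\}$. For small $\epsilon>0$ put $\Q_\pm=\Q_{b\pm\epsilon,\,a\pm\epsilon}$. We have $\log\frac{a+\epsilon}{a-\epsilon}\ge2\epsilon/a$, and likewise for $b$. So \eqref{eq:crit} and Markov's inequality give $\Q_-(E_n)\le e^{-2\epsilon\delta n}$.

Recall the backward exploration of Section \ref{sec:erg}. Outside an event of probability $e^{-n}$ that depends only on the clocks, the trajectory on $[0,n]$ is determined by the clocks and the first $Cn$ coordinates of each side of $\omega_0$. On these coordinates, the density of $\pi_{b+\epsilon}\otimes\pi_{a+\epsilon}$ with respect to $\pi_{b-\epsilon}\otimes\pi_{a-\epsilon}$ has second moment at most $e^{C\epsilon^2n}$. By the Cauchy--Schwarz inequality,
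\[
\Q_+(E_n)\le e^{-n}+e^{C\epsilon^2n-\epsilon\delta n}.
\]
This is summable if $\epsilon$ is small enough given $\delta$. The Borel--Cantelli lemma and \eqref{eq:equiv} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed} for $a+b=1$]
The sequence $(A_n,B_n)/(\gamma n)$ is almost surely bounded. Let $(\bar A,\bar B)$ be any of its limit points. Apply Markov's inequality and the Borel--Cantelli lemma to \eqref{eq:crit}, and then use \eqref{eq:equiv}. Almost surely under $\mu$, for all rational $r\in(b,1)$ and $s\in(a,1)$,
\[
\bar A\log\frac{1-r}{s}+\bar B\log\frac{1-s}{r}\le1-r-s .
\]
In terms of $g(p)=\bar A\log(1-p)-\bar B\log p+p$, this says that $g(r)\le g(1-s)$. By continuity,
\begin{equation}\label{eq:g}
g(p)\ge g(b)\quad\text{for }p<b,\qquad g(p)\le g(b)\quad\text{for }p>b .
\end{equation}
Hence $g'(b)\le0$. But $g'(b)=1-\bar A/a-\bar B/b\ge0$ by Lemma \ref{lem:flux}, so $g'(b)=0$. Now \eqref{eq:g} forces $g''(b)=0$, that is, $\bar A/a^2=\bar B/b^2$. These two equations give $\bar A=a^2$ and $\bar B=b^2$. Therefore $X_n/n\to\gamma(a^2-b^2)=\gamma(a-b)$. As before, this extends to real times.
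\end{proof}

\subsection{Comparison with the second-class particle}\label{ssec:tasep}

For the rest of the paper $q=0$. The $(1,1)$-system is then TASEP with a second-class particle, and $\pi$ is the Bernoulli configuration with particle density $b$. We use three known facts about this system.

\medskip
\noindent\textbf{(F1) Convergence.}
Started from $\pi$, the law of $\omega_t$ converges weakly to $\pi_b\Lambda_{b,1}\otimes\pi_a\Lambda_{a,1}$. This is \cite[Theorem 1.7]{MSZ}. In \cite[Section 2]{MSZ} the two sides of the limit are independent, and the right side is built from two independent Bernoulli$(b)$ sequences and a running maximum. Read the zeros of one sequence as arrivals and the zeros of the other as potential services. The holes of the limit are then the departures of a queue started empty, which is the kernel $\Lambda_{a,1}$ for $q=0$. The left side is symmetric.

\medskip
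\noindent\textbf{(F2) Last-passage representation} \cite{FP,FMP}.
Replace the second-class particle by an adjacent hole and particle. The resulting TASEP is encoded by a growing set $U_t\subset\Z^2$, closed under moving down or left, whose boundary steps spell out the configuration. We have $U_t=\{G\le t\}$, where $G=0$ on $U_0$. For $\zeta\notin U_0$, the value $G(\zeta)$ is the largest total weight of an up-right path that ends at $\zeta$ and avoids $U_0$. The weights are i.i.d.\ standard exponentials, independent of $U_0$. We call the almost surely unique maximizing path the \emph{geodesic} of $\zeta$, and its first vertex the \emph{root} of $\zeta$.

The pair starts at a corner $p_0$ of $U_0$, which can be placed anywhere by a translation. Call $\zeta$ a \emph{left} or a \emph{right} site according to the side of $p_0$ on which its root lies. On each anti-diagonal the left sites precede the right sites. The \emph{competition interface} is the up-right path from $p_0$ whose vertices $\zeta$ are such that $\zeta+(0,1)$ is left and $\zeta+(1,0)$ is right. The point $p_t=p_0+(A_t,B_t)$ is its last vertex in $U_t$. The pair $(U_t,p_t)$ determines $\omega_t$.

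\medskip
\noindent\textbf{(F3) Finite trees.}
Started from $\pi$, almost surely each site lies on only finitely many geodesics. Indeed, the geodesics in (F2) can be realized as pieces of the semi-infinite geodesics in direction $-(a^2,b^2)$ of an i.i.d.\ exponential field on $\Z^2$; see \cite[Section 3]{MSZ}. If a site lay on infinitely many of them, K\"onig's lemma would give a bi-infinite geodesic not parallel to an axis. Almost surely there is none \cite{BBS,BHS}.

\medskip
From these we show that the second-class particle forgets its past. The comparison of geodesics in the next proof is a qualitative version of one in \cite[Section 6]{MSZ}.

\begin{lemma}\label{lem:tail}
In the $(1,1)$-system started from $\pi$, the tail $\sigma$-algebra of $(\omega_t,A_t,B_t)_{t\ge0}$ is trivial.
\end{lemma}

\begin{proof}
Take two initial laws, each obtained by conditioning $\pi$ on a cylinder event, and any two corners $p_0,p_0'$. We first couple the processes $(\omega_t,p_t)$ and $(\omega'_t,p'_t)$ so that almost surely they agree for all large $t$.

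Outside a finite window, the boundaries of $U_0$ and $U_0'$ are random walks with the same Bernoulli steps. In each direction, run them independently until they meet, and together afterwards. They meet because their difference is a lazy simple symmetric random walk. So the symmetric difference $U_0\triangle U_0'$ is finite. Use the same weights in both systems. Both initial laws are absolutely continuous with respect to $\pi$, so (F3) holds for both.

Let $\Delta$ consist of $U_0\triangle U_0'$, together with those roots $(i,j)$ of either system for which $i-j$ lies weakly between the corresponding values for $p_0$ and $p_0'$. This set is finite. By (F3), for all but finitely many $\zeta\notin U_0\cup U_0'$, neither geodesic of $\zeta$ meets $\Delta$. For such $\zeta$, each of the two geodesics is an admissible path in both systems. So they coincide, $G(\zeta)=G'(\zeta)$, and $\zeta$ is a left site in both systems or a right site in both. It follows that $U_t=U_t'$ for all large $t$, and that the two competition interfaces eventually coincide. This gives the coupling.

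Now let $E$ be a tail event. Let $h_t(\omega,p)$ be its probability for the process started at time $t$ from $(\omega,p)$. By the coupling, the average of $h_t(\cdot,p)$ under $\pi$ conditioned on a cylinder event depends neither on the cylinder nor on $p$. So there is one constant that $h_t(\cdot,p)$ equals $\pi$-almost everywhere, for every $p$.

The law of $\omega_t$ is absolutely continuous with respect to $\pi$. Indeed, the Bernoulli measure is stationary for TASEP, inserting the pair only conditions on two sites, and the pair has countably many possible positions. Hence the conditional probability of $E$ given the process up to time $t$ is constant, for every $t$. By L\'evy's zero-one law, $E$ is trivial.
\end{proof}

Reverse martingale convergence gives the following consequence.

\begin{cor}\label{cor:merge}
Let $\mathbf P$ be the law of $(\omega_t,A_t,B_t)_{t\ge0}$ in Lemma \ref{lem:tail}, or the law of its trajectory. If $\mathbf P'\ll\mathbf P$ is a probability measure, then the total variation distance between $\mathbf P'$ and $\mathbf P$, restricted to the path after time $t$, tends to $0$ as $t\to\infty$.
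\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:kpz}]
Statement \eqref{eq:equiv} applies to our system. It also applies to the $(1,1)$-system started from $\pi$, since that system satisfies \eqref{eq:reduced}. So the two trajectory laws are equivalent, and we apply Corollary \ref{cor:merge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:env} for $q=0$ and $a+b=1$]
Fix $r\in(b,1)$ and $s\in(a,1)$. Let $m_t$ be the law of $\omega_t$ in the $(a,b)$-system started from $\pi_r\otimes\pi_s$. Write $\Lambda^{(1)}=\Lambda_{b,1}\otimes\Lambda_{a,1}$ and $\Lambda=\Lambda_{b,y}\otimes\Lambda_{a,x}$. Since $a+b=1$, we have $\Psi=\pi\Lambda$.

By Proposition \ref{prop:inter}, $m_t\Lambda^{(1)}$ is the law at time $t$ of the $(1,1)$-system started from $(\pi_r\otimes\pi_s)\Lambda^{(1)}$. This initial law is equivalent to $\pi$ by Lemma \ref{lem:ac}. So (F1) and Corollary \ref{cor:merge} give $m_t\Lambda^{(1)}\to\pi\Lambda^{(1)}$. By Lemma \ref{lem:inv}, $m_t\to\pi$.

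Applying Proposition \ref{prop:inter} again, in the $(x,y)$-system we get $\nu_{r,s}P_t=m_t\Lambda\to\pi\Lambda=\Psi$. Finally $\mu\ll\nu_{r,s}$, so Proposition \ref{prop:change} gives $\mu P_t\to\Psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFP} J. Baik, P. L. Ferrari and S. P\'ech\'e. Convergence of the two-point function of the stationary TASEP. In \emph{Singular Phenomena and Scaling in Mathematical Models}, Springer, 2014. arXiv:1209.0116.

\bibitem{BBS} M. Bal\'azs, O. Busani and T. Sepp\"al\"ainen. Non-existence of bi-infinite geodesics in the exponential corner growth model. \emph{Forum Math. Sigma} 8 (2020), e46.

\bibitem{BS} M. Bal\'azs and T. Sepp\"al\"ainen. Order of current variance and diffusivity in the asymmetric simple exclusion process. \emph{Ann. of Math.} 171 (2010), 1237--1265.

\bibitem{BHS} R. Basu, C. Hoffman and A. Sly. Nonexistence of bigeodesics in planar exponential last passage percolation. \emph{Comm. Math. Phys.} 389 (2022), 1--30.

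\bibitem{CZ} L. Cantini and A. Zahra. Single impurity in the totally asymmetric simple exclusion process. arXiv:2411.08480.

\bibitem{CP} I. Corwin and L. Petrov. Stochastic higher spin vertex models on the line. \emph{Comm. Math. Phys.} 343 (2016), 651--700.

\bibitem{Der} B. Derrida. Systems out of equilibrium: some exactly soluble models. In \emph{STATPHYS 19}, World Scientific, 1996.

\bibitem{DE} B. Derrida and M. R. Evans. Bethe ansatz solution for a defect particle in the asymmetric exclusion process. \emph{J. Phys. A} 32 (1999), 4833--4850.

\bibitem{DJLS} B. Derrida, S. A. Janowsky, J. L. Lebowitz and E. R. Speer. Exact solution of the totally asymmetric simple exclusion process: shock profiles. \emph{J. Stat. Phys.} 73 (1993), 813--842.

\bibitem{Eag} G. K. Eagleson. Some simple conditions for limit theorems to be mixing. \emph{Teor. Veroyatnost. i Primenen.} 21 (1976), 653--660.

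\bibitem{EJS} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen. Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285.

\bibitem{FF} P. A. Ferrari and L. R. G. Fontes. Shock fluctuations in the asymmetric simple exclusion process. \emph{Probab. Theory Related Fields} 99 (1994), 305--319.

\bibitem{FFK} P. A. Ferrari, L. R. G. Fontes and Y. Kohayakawa. Invariant measures for a two-species asymmetric process. \emph{J. Stat. Phys.} 76 (1994), 1153--1177.

\bibitem{FKS} P. A. Ferrari, C. Kipnis and E. Saada. Microscopic structure of travelling waves in the asymmetric simple exclusion process. \emph{Ann. Probab.} 19 (1991), 226--244.

\bibitem{FMP} P. A. Ferrari, J. B. Martin and L. P. R. Pimentel. A phase transition for competition interfaces. \emph{Ann. Appl. Probab.} 19 (2009), 281--317.

\bibitem{FP} P. A. Ferrari and L. P. R. Pimentel. Competition interfaces and second class particles. \emph{Ann. Probab.} 33 (2005), 1235--1254.

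\bibitem{FS} P. L. Ferrari and H. Spohn. Scaling limit for the space-time covariance of the stationary totally asymmetric simple exclusion process. \emph{Comm. Math. Phys.} 265 (2006), 1--44.

\bibitem{FGLV} R. Frassek, J. de Gier, J. Li and F. Verstraete. Intertwining Markov processes via matrix product operators. arXiv:2603.09928.

\bibitem{Jaf} F. H. Jafarpour. Partially asymmetric simple exclusion model in the presence of an impurity on a ring. \emph{J. Phys. A} 33 (2000). arXiv:cond-mat/9908327.

\bibitem{Lig} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{Mal} K. Mallick. Shocks in the asymmetry exclusion model with an impurity. \emph{J. Phys. A} 29 (1996), 5375--5386.

\bibitem{Mar} J. B. Martin. Stationary distributions of the multi-type ASEP. \emph{Electron. J. Probab.} 25 (2020).

\bibitem{MSZ} J. B. Martin, A. Sly and L. Zhang. Convergence of the environment seen from geodesics in exponential last-passage percolation. \emph{J. Eur. Math. Soc.} 27 (2025). arXiv:2106.05242.

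\bibitem{Mou} T. S. Mountford. A coupling of infinite particle systems. \emph{J. Math. Kyoto Univ.} 35 (1995), 43--52.

\bibitem{PS} L. Petrov and A. Saenz. Rewriting history in integrable stochastic particle systems. arXiv:2212.01643.

\bibitem{RV} M. Rahman and B. Vir\'ag. Infinite geodesics, competition interfaces and the second class particle in the scaling limit. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 61 (2025). arXiv:2112.06849.

\bibitem{Rai} E. M. Rains. A mean identity for longest increasing subsequence problems. arXiv:math/0004082.

\bibitem{RaV} A. F. Ram\'irez and S. R. S. Varadhan. Relative entropy and mixing properties of interacting particle systems. \emph{J. Math. Kyoto Univ.} 36 (1996), 869--875.

\bibitem{Sas} T. Sasamoto. One-dimensional partially asymmetric simple exclusion process on a ring with a defect particle. \emph{Phys. Rev. E} 61 (2000). arXiv:cond-mat/9910483.

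\bibitem{Web} R. R. Weber. The interchangeability of $\cdot/M/1$ queues in series. \emph{J. Appl. Probab.} 16 (1979), 690--695.

\end{thebibliography}
\end{document}
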